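# Variable Selection Consistency of Gaussian Process Regression without Limited Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rescaled Gaussian process prior with stochastic variable selection is known to recover the $d_0$ relevant predictors when the design is independent Gaussian, the regression function is $\beta$-smooth but not much smoother, and the design dimension satisfies $\log d_n\lesssim n^{d_0/(2\beta+d_0)}$. We show that the same procedure is consistent for every regression function of Sobolev smoothness $\beta>d_0/2$, including analytic ones, with $\log d_n$ as large as a multiple of $n$, and for many non-Gaussian designs. False positives vanish whatever the design dimension. The smoothness threshold is sharp: consistency can fail for every $\beta<d_0/2$. The proof bounds Bayes factors directly, by comparing each function in an overfitted model with a nearby function in the true model.

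## 1. Introduction

Variable selection in the nonparametric regression model
$$Y_i=f(X_i)+\epsilon_i,\qquad \epsilon_i\mid X_i\overset{iid}{\sim}N(0,\sigma^2),\qquad i=1,\dots,n,$$
asks which of the $d_n$ coordinates of $X_i$ enter $f$. When their number $d_0$ is fixed, they can be identified with $\log d_n$ up to the order of $n$ [5]. A standard Bayesian approach puts a prior on subsets of predictors and a randomly rescaled Gaussian process (GP) on functions of the chosen subset. It estimates $f$ at nearly the minimax rate, adaptively in smoothness and sparsity [11, 13].

Less is known about the subset that this posterior selects. Yang and Pati [12] obtained selection consistency for GP priors through a prior anti-concentration condition. The closest result to ours is that of Jiang and Tokdar [7], which a recent survey [2] presents as the high dimensional guarantee for these priors. They prove consistency under three restrictions:

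- the predictors are independent Gaussian variables with a common variance;
- the true function has smoothness $\beta>d_0/2$, and also obeys a lower bound on its Fourier transform that limits its smoothness;
- $\log d_n\lesssim n^{d_0/(2\beta+d_0)}$, which is below $\sqrt n$.

They leave open whether the last two can be dropped without changing the method. Later work on related priors concerns contraction rates [4], or recovery of a subspace that contains the true one [9].

Are these restrictions properties of the posterior, or of the proof? We show that the Fourier lower bound can be deleted, that $\log d_n$ may be a multiple of $n$, and that Gaussianity is not needed. We also allow the signal strength to tend to zero. The condition $\beta>d_0/2$ does belong to the posterior: below this threshold we construct a function for which selection fails. Our conditions on the prior cover the examples proposed in [7], and Section 6.3 compares the two sets of conditions.

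The argument of [7] shows that overfitted models contract more slowly than the true model, which needs a lower bound on the approximation error. We instead arrange for the approximation error to cancel in the Bayes factor. Several ingredients are borrowed. First moment bounds on posterior mass follow [3], and the use of a reference other than the truth comes from the theory of misspecified models [8]. The description of the reproducing kernel Hilbert space (RKHS) is from [11]. Large values of the process are removed by a Calderón–Zygmund type cutoff and the Remez inequality of [1].

## 2. GP Regression with Stochastic Variable Selection

The data $D_n$ consist of $n$ independent pairs $(X_i,Y_i)$, and $\sigma$ is known.

### 2.1. Prior specification

We use the prior of [7]. A selection $\Gamma\in\{0,1\}^{d_n}$ is drawn with
$$\Pi_n(\Gamma=\gamma)=q_n(|\gamma|)\Big/\binom{d_n}{|\gamma|}.$$
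Given $\Gamma=\gamma$, we set $f(x)=W(Ax_\gamma)$. Here $W$ is a centered GP with covariance $e^{-|x-x'|^2}$, and $A\sim\pi_{n,|\gamma|}$ is independent of $W$.

The true regression function is $f_0(x_{\gamma^*})$, with $|\gamma^*|=d_0\ge1$. Write $U=X_{\gamma^*}$, and let $Z$ collect the other coordinates. The false negative set FN consists of the selections that omit a coordinate of $\gamma^*$. The false positive set FP consists of the strict supersets of $\gamma^*$.

### 2.2. Connecting selection consistency with Bayes factors

Let $p_f$ be the likelihood of the responses, $m_\gamma=\int p_f\,d\Pi_n(f\mid\gamma)$, and $m_*=m_{\gamma^*}$. Then
$$\Pi_n(\Gamma\in\mathrm{FP}\mid D_n)\le\sum_{\gamma\in \mathrm{FP}}\frac{\Pi_n(\gamma)}{\Pi_n(\gamma^*)}\frac{m_\gamma}{m_*},\qquad
\sum_{\gamma\in \mathrm{FP}}\frac{\Pi_n(\gamma)}{\Pi_n(\gamma^*)}=\sum_{d>d_0}\binom d{d_0}\frac{q_n(d)}{q_n(d_0)}. \tag{1}$$
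The binomial coefficients involving $d_n$ have cancelled, which is the multiplicity correction discussed in [10]. So it is enough to bound the expectation of each Bayes factor on one event of high probability.

The following sketch motivates the proof. For $\sigma=1$, a function $f(u,z)$ in an overfitted model, and any $h(u)$,
$$\mathbb E[p_f/p_h]=\big(\mathbb E\,e^{(f_0-h)(f-h)}\big)^n .$$
If $h$ is the average of $f$ over $z$, the linear term in the exponential vanishes. The remainder is roughly $\exp\{\frac n2\mathbb E[(f_0-h)^2V]\}$, where $V(u)$ is the variance of $f(u,Z)$. It reflects the ability of a spurious predictor to explain misfit as extra variance. When $\beta>d_0/2$, either this gain is smaller than the prior cost of one more dimension, or the true model gains more by reducing the misfit.

## 3. Main Result

The assumptions are stated here and discussed in Section 6. Their constants do not depend on $n$.

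**Assumption 1 (Design).** $U$ and $Z$ are independent, and the following hold.

1. $U$ has a fixed density $\rho$ with $c\bar\rho\le\rho\le C\bar\rho$, where $\bar\rho(u)=e^{-\|u\|^\alpha}$ for some norm $\|\cdot\|$ and some $\alpha\in[1,\infty]$. For $\alpha=\infty$, $\bar\rho$ is the indicator of the unit ball.
2. The law of each coordinate of $Z$ dominates $c$ times Lebesgue measure on some interval of length $c$.

This covers Gaussian, Laplace, logistic and uniform designs. It allows dependence within $U$ and arbitrary dependence within $Z$.

**Assumption 2 (Smoothness).** The number $d_0$ is fixed. The function $f_0$, which may change with $n$, is bounded in $H^\beta(\mathbb R^{d_0})$ for some $\beta>d_0/2$.

**Assumption 3 (Rescaling measures).** For some $a_0>0$, every $\pi_{n,d}$ with $d\ge d_0$ is supported on $[a_0,\infty)$. For every $\varepsilon>0$ and $a\ge a_0$,
$$\pi_{n,d_0}[a,(1+\varepsilon)a]\ge\exp\{-C_\varepsilon a^{d_0}\log^{d_0+1}(2+a)\}.$$

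This holds for the example in [7], and for the gamma prior of [11] truncated away from zero.

**Assumption 4 (Prior sparsity).** We have $q_n(d_0)>0$ and, for large $n$,
$$\sum_{d>d_0}d^{d_0}q_n(d)\le q_n(d_0)\exp\{(\log n)^{d_0+1}\}.$$

Both size priors proposed in [7] qualify. So do the Poisson and geometric priors, and the uniform prior on $\{0,\dots,n\wedge d_n\}$.

To state the last assumption, put $\langle x\rangle=\min(x^2,1)$ and define the signal strength
$$\delta_n=\min_{j\le d_0}\ \inf_h\ \mathbb E\big\langle\{f_0(U)-h(U_{-j})\}/\sigma\big\rangle .$$

**Assumption 5 (Signal strength and growth of $d_n$).** For large $n$,
$$n\delta_n^2\ge\max\big\{\sqrt n,\ 30\,[d_0\log d_n+\log(1/q_n(d_0))]\big\}.$$

Suppose $f_0$ is fixed and is not almost surely a function of fewer arguments. Then $\delta_n$ is a positive constant. Indeed, it is at least $\min_j\frac14\mathbb E\langle\{f_0(U)-f_0(U')\}/\sigma\rangle$, where $U'$ redraws $U_j$ given $U_{-j}$. For the priors listed above, Assumption 5 then holds whenever $\log d_n\le cn$ with $c$ small.

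**Theorem 3.1.** Under Assumptions 1–4, $\mathbb E\,\Pi_n(\Gamma\in\mathrm{FP}\mid D_n)\to0$ for every sequence $d_n$. Under Assumptions 1–5,
$$\mathbb E\,\Pi_n(\Gamma\ne\gamma^*\mid D_n)\to0 .$$

*Proof.* By (1), Assumption 4 and Proposition 4.2, the first expectation is at most
$$\mathbb P(G^c)+\exp\{(\log n)^{d_0+1}-(\log n)^{d_0+1+\eta_0}\}\to0.$$
Proposition 4.1 handles the false negatives. ∎

The next result shows that the threshold in Assumption 2 cannot be lowered, even for the design and priors of [7].

**Theorem 3.2.** Let $0<\beta<d_0/2$, $\sigma=1$, $X\sim N(0,\mathrm{Id})$, and $\log d_n\ge n^{1/2+\varepsilon}$ for some $\varepsilon>0$. Suppose that $q_n(d_0+1)\ge n^{-C}q_n(d_0)>0$ and that, for large $a$,
$$\pi_{n,d_0}[a,\infty)\le e^{-ca^{d_0}\log^{d_0+1}a},\qquad \pi_{n,d_0+1}[a,2a]\ge e^{-Ca^{d_0+1}\log^{d_0+2}a}.$$
Then there is a fixed, continuous, compactly supported $f_0\in H^\beta(\mathbb R^{d_0})$, depending on all its arguments, such that
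$$\liminf_n\mathbb E\,\Pi_n(\Gamma=\gamma^*\mid D_n)=0.$$

The proof is in the Supplement.

## 4. Posterior Odds of Wrong Selections

From now on $s=d_0$, $\ell=\log n$, and $n$ is large. We take $\sigma=1$. Dividing the responses by $\sigma$ multiplies the prior covariance by a constant, which affects only unspecified constants. In the proof of Theorem 3.1, $c$ and $C$ depend only on the constants in Assumptions 1–3. Put
$$\eta=\frac{\min(1,2\beta-s)}8,\qquad r=\frac s{2\beta+s}<\frac12,$$
and fix $r'\in(r,1/2)$.

For $\epsilon\sim N(0,1)$, $0\le\theta\le1$ and bounded $\Theta$, direct calculation gives
$$\mathbb E[e^{w\epsilon-w^2/2}\Theta(\epsilon)]=\mathbb E\,\Theta(\epsilon+w),\qquad
\mathbb E\,e^{-\theta\{(\epsilon+w)^2-1\}/2}\le e^{\theta^2/4-\theta w^2/4}\le e^{\theta^2/4}\Big(1-\frac{\theta\langle w\rangle}5\Big).\tag{2}$$

**Proposition 4.1.** Under Assumptions 1–3 and 5, $\mathbb E\,\Pi_n(\Gamma\in\mathrm{FN}\mid D_n)\to0$.

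*Proof.* Let $G'$ be the event on which $\sum\epsilon_i^2\le n+n^{2/3}$ and $m_*\ge p_{f_0}e^{-n^r\ell^C}$. By Lemma 5.2, $\mathbb P(G')\to1$.

If $f$ omits a relevant coordinate, independence of $U$ and $Z$ gives $\mathbb E\langle f-f_0\rangle\ge\delta_n$. Take $\theta=2\delta_n/5$. Since $1_{G'}\le e^{\theta n^{2/3}/2}\prod_ie^{-\theta(\epsilon_i^2-1)/2}$, (2) gives
$$\mathbb E[1_{G'}p_f/p_{f_0}]\le\exp\{-n\delta_n^2/25+\delta_nn^{2/3}/5\}.$$
Integrate over the prior and multiply by $e^{n^r\ell^C}d_n^s/q_n(s)$. The result tends to zero by Assumption 5. ∎

**Proposition 4.2.** Under Assumptions 1–3 there are $\eta_0>0$ and events $G$ with $\mathbb P(G)\to1$ such that
$$\max_{\gamma\in\mathrm{FP}}\mathbb E[1_G\,m_\gamma/m_*]\le\exp(-\ell^{\,s+1+\eta_0}).$$

The proof is in the Supplement. It uses the estimates of the next section.

## 5. Marginal Likelihood and Small Ball Probability of Rescaled GP

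Let $R=\ell^{1/\alpha}$ and $\mathcal X=\{u:\|u\|^\alpha\le\ell+s\log\ell\}$. For $\alpha=\infty$, let $\mathcal X$ be the unit ball. Then $n\mathbb P(U\notin\mathcal X)\to0$, and $\mathcal X$ lies in a ball of radius $CR$. The complexity of the true model at rescaling level $a$ is measured by
$$N(a)=(aR\sqrt\ell+\ell)^s\,\ell .$$

Let $f_\nu$ be the part of $f_0$ with frequencies $|\xi|\le\nu$, and let $e_\nu=f_0-f_\nu$. By Assumption 2, $f_0$ is bounded and $\eta$-Hölder. For $\nu\ge1$,
$$\|e_\nu\|_2\le C\nu^{-\beta},\qquad\|e_\nu\|_\infty\le C\nu^{-\eta}.$$

### 5.1. Finite rank approximation

Let $W^a(u)=W(au)$ on $\mathbb R^s$. Denote its kernel by $k_a$ and its RKHS by $(\mathbb H_a,\|\cdot\|_a)$.

**Lemma 5.1.** On $\mathcal X$, $W^a$ is the sum of a Gaussian polynomial of degree at most $C(aR\sqrt\ell+\ell)$ and a process with standard deviation at most $n^{-10}$. Hence some subspace $F_a\subset\mathbb H_a$ of dimension at most $CN(a)/\ell$ is within $n^{-10}$ of $k_a(u,\cdot)$ for all $u\in\mathcal X$.

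*Proof.* The spectral measure is $N(0,2a^2\mathrm{Id})$. In the spectral representation, discard the frequencies $|\xi|>Ca\sqrt\ell$. Replace $e^{i\xi\cdot u}$ by its Taylor polynomial of degree $J-1$, with $J=\lceil C'(aR\sqrt\ell+\ell)\rceil$. The Taylor error is at most $|\xi\cdot u|^J/J!\le e^{-J}$. The coefficients of the resulting polynomial span $F_a$. ∎

### 5.2. Lower bounds on the marginal likelihood

We have $\|h\|_a^2=c_sa^s\int|\hat h|^2e^{|\xi|^2/4a^2}d\xi$; see Lemma 4.1 of [11]. For an entire function $h$ that is real on $\mathbb R^s$, define
$$[h]_\nu^2=\sup_{v\in\mathbb R^s}e^{-2\nu^2|v|^2}\int|h(u+iv)|^2du .$$
By Plancherel's theorem, the integral is a constant multiple of $\int|\hat h|^2e^{-2\xi\cdot v}d\xi$. This yields
$$\|h\|_\nu^2\le C\nu^s[h]_\nu^2,\qquad[h]_{2a}^2\le Ca^{-s}\|h\|_a^2,\qquad[f_\nu]_\nu\le C.\tag{3}$$
For the first inequality, integrate over $v$ against $e^{-4\nu^2|v|^2}$. For the other two, bound $2|\xi||v|$ by the arithmetic–geometric mean inequality.

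**Lemma 5.2.** Suppose all $U_i\in\mathcal X$. For $0<\varepsilon\le1$ and $a,\nu\ge a_0$, the following hold simultaneously for all $h$:
$$\log(p_h/m_*)\le\tfrac12(1+\varepsilon)^s\|h\|_a^2+C_\varepsilon N(a)\log^{s+1}(2+a),\tag{4}$$
$$\log(p_h/m_*)\le C\nu^s[h]_\nu^2+CN(\nu)\log^{s+1}(2+\nu).\tag{5}$$
Moreover, $m_*\ge p_{f_0}e^{-n^r\ell^C}$ with probability tending to one.

*Proof.* At a fixed scale $a'$ with Gram matrix $\Sigma$, the marginal likelihood equals
$$\det(\mathrm{Id}+\Sigma)^{-1/2}\max_hp_he^{-\|h\|_{a'}^2/2}.$$
By Lemma 5.1, $\Sigma$ is the sum of two positive semidefinite matrices, one of rank at most $CN(a')/\ell$ and one of trace at most $1$. Hence $\log\det(\mathrm{Id}+\Sigma)\le CN(a')$.

For $a'\in[a,(1+\varepsilon)a]$ we have $\|h\|_{a'}^2\le(1+\varepsilon)^s\|h\|_a^2$. Integrating over this interval proves (4), and (3) then gives (5).

For the last claim, apply (5) to $f_\nu$ with $\nu=n^{1/(2\beta+s)}$, and use $\log(p_{f_0}/p_{f_\nu})=O_{\mathbb P}(n^r)$. ∎

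### 5.3. Small ball probability in overfitted models

Fix $\gamma\in\mathrm{FP}$ and $a\ge a_0$, and let $\Pi^a$ be the law of $W(ax_\gamma)$. Write its sample path as $f(u,z)$, where $z$ lists the spurious coordinates in $\gamma$. Let $E_z$ and $P_z$ denote integration over the design law of $z$, and let $\operatorname{avg}$ denote a Lebesgue average.

**Lemma 5.3.** Fix $c_0,c_1>0$, and let $\mathcal X_0$ be a cube of side $c_0R$. Uniformly in $\gamma$ and $a$,
$$\Pi^a\big(\operatorname{avg}_{\mathcal X_0}E_z\langle f-f_0\rangle\le n^{-c_1}\big)\le\exp\{-(a\ell)^{1/2}N(a)\}.$$

*Proof.* Let $\varepsilon$ be small. Choose one spurious coordinate and its interval from Assumption 1. Put $J_1=\lceil\varepsilon(aR\sqrt\ell+\ell/\log\ell)\rceil$ equispaced points on each axis of $\mathcal X_0$. Put $J_2=\lceil\varepsilon(a\sqrt\ell+\ell/\log\ell)\rceil$ such points on the interval. Shift the product grid of $J=J_1^sJ_2$ points uniformly within one cell. At each point, draw the remaining spurious coordinates from their conditional law.

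If $f$ belongs to the event in the lemma, the average of $\langle f-f_0\rangle$ over the grid has expectation at most $Cn^{-c_1}$. By Markov's inequality, with probability at least $1/2$ over the grid, at least half of the points satisfy $|f-f_0|\le Cn^{-c_1/2}$.

Consider one axis, with $J'$ points, and let $x$ be $2a^2$ times the squared spacing. The Vandermonde formula gives
$$\det(e^{-x(i-j)^2/2})_{i,j\le m}=\prod_{k<m}(1-e^{-kx})^{m-k}.$$
So the variance at each point, given its predecessors, is at least $\prod_{k\le J'}(1-e^{-kx})$. The negative logarithm of this product is at most
$$\min\{\pi^2/(6x),\ J'\log(1+1/x)\}\le C\varepsilon\ell.$$
Here the first bound is used when the term containing $a$ dominates in $J'$, and the second otherwise.

These conditional variances multiply across axes. For small $\varepsilon$, any $m$ points of the product grid therefore have covariance determinant at least $n^{-c_1m/2}$. Including the remaining coordinates takes an entrywise product with a correlation matrix. This cannot decrease the determinant, by Oppenheim's inequality $\det(\Sigma\circ\Sigma')\ge\det\Sigma\prod_i\Sigma'_{ii}$ for positive semidefinite matrices [6].

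Bounding the Gaussian density and summing over subsets, the probability is at most $2^{J+1}(Cn^{-c_1/4})^{J/2}\le e^{-cJ\ell}$. Finally, $J\ell\ge cN(a)(a\ell)^{2/3}/(\log\ell)^{s+1}$. ∎

### 5.4. Analytic continuation of sample paths

**Lemma 5.4.** Under $\Pi^a$, $f$ is entire. For each $z$, the variable
$$M(z)=\sup\big\{|f(y+\zeta,z)|e^{-6a^2|\zeta|^2}:\ \operatorname{dist}(y,\mathcal X)\le1,\ \zeta\in\mathbb C^s\big\}$$
satisfies $\Pi^a(M(z)>x)\le C(1+aR)^se^{-cx^2}$.

*Proof.* Expanding the kernel around a point $y_0$ gives
$$W^a(y_0+\zeta)=e^{-a^2\zeta\cdot\zeta}\sum_k\frac{G_k(\sqrt2a\zeta)^k}{\sqrt{k!}},$$
where $k$ runs over multi-indices and the $G_k$ are independent standard normal variables. The same expansion in $|\gamma|$ variables shows that $f$ is entire.

By Cauchy–Schwarz, the modulus is at most $e^{3a^2|\zeta|^2}(\sum_k2^{-|k|}G_k^2)^{1/2}$. The sum has a finite exponential moment. Take a union bound over a $1/a$-net of points $y_0$. ∎

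## 6. Discussion

### 6.1. Design assumption

We use no eigenexpansion of the kernel, and this frees the argument from Gaussian designs. Independence of $U$ and $Z$ remains important, because it makes the average of $f(u,z)$ over $z$ as smooth as a draw from the true model. We do not treat dependence between the two blocks, or growing $d_0$.

### 6.2. Smoothness assumption

Theorem 3.1 covers analytic functions, for which one spurious predictor costs only a power of $\log n$. It also covers functions whose apparent smoothness changes from one frequency band to the next. Theorem 3.2 shows that the variance effect of Section 2.2 does occur below the threshold. The boundary case $\beta=d_0/2$ remains open.

### 6.3. Prior assumptions

We need no upper tail bound on the rescaling measures. In two respects, however, our conditions are not implied by those of [7].

First, Assumption 3 asks for prior mass at all $a\ge a_0$, not only at large $a$. Second, Assumption 4 excludes priors with $q_n(d_0+1)/q_n(d_0)=e^{n^c}$, which [7] permits for small $c$.

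Some exclusion of the second kind is unavoidable for smooth functions. Take a Gaussian design, the rescaling measures of [7], and $f_0(u)=e^{-|u|^2}$. Then (5), applied in dimension $d_0+1$, shows that most models with one spurious predictor have marginal likelihood at least $p_{f_0}e^{-\ell^C}$. Markov's inequality gives $m_*\le np_{f_0}$ with high probability. So such a prior selects wrongly.

### 6.4. Design dimension growth

The order $\log d_n\asymp n$ cannot be exceeded. With identically distributed independent predictors, the Kullback–Leibler divergence between the data laws for two supports is $O(n)$, and Fano's inequality applies.

### 6.5. Variable selection and estimation

The total variation distance between the posterior and the oracle posterior $\Pi_n(\cdot\mid\Gamma=\gamma^*,D_n)$ equals $\Pi_n(\Gamma\neq\gamma^*\mid D_n)$. Under Theorem 3.1, every contraction rate for the $d_0$-dimensional problem, such as those in [7, 11], therefore passes to the full posterior with no $(\log d_n)/n$ term. Consistent selection at large $d_n$ does not require giving up adaptive estimation, which answers the question in Section 6.4 of [7].

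## 7. Supplement

### 7.1. Proof of Proposition 4.2

It suffices to bound $\int\mathbb E[1_Gp_f/m_*]\,d\Pi^a(f)$ uniformly in $\gamma\in\mathrm{FP}$ and $a\ge a_0$. Every $o(1)$ below tends to zero as $n\to\infty$, uniformly in $\gamma$, $a$, $f$, the level and the spatial arguments.

**Levels.** A *level* is a power of two, denoted $\omega$. Its budget is
$$\Lambda=\Lambda(\omega)=\omega^\eta N(\omega).$$
Let $\omega_a$ be the smallest level that is at least $a(a\ell)^{1/(8s)}$. Let $\bar\omega$ be the largest level with $\Lambda\le n^{r'}$. We work with levels in $[\omega_{a_0},\bar\omega]$. For these, $\ell,\Lambda\le\omega^C$, and $a\le\omega^{1-c}$ if $\omega\ge\omega_a$. Also
$$2^\eta\le\frac{\Lambda(2\omega)}{\Lambda(\omega)}\le C,\qquad \ell^{\,s+1+c}\le\Lambda(\omega_a)\le(a\ell)^{1/2}N(a).$$

Call a level *coarse* if $\alpha<\infty$ and $\omega<\ell^{1-1/\alpha}$, or if $\alpha=\infty$ and $\omega<e^{\sqrt\ell}$. Otherwise call it *fine*. Put
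$$K=\log^2\omega,\qquad t_*=\omega^{\log\log\omega},\qquad t_0=\Lambda\omega^s .$$
Define the effective local sample size $t$ on $\mathbb R^s$ by $t\equiv n$ if $\alpha=\infty$, and otherwise by
$$t=\max(n\bar\rho,\,t_*)\ \text{ at coarse levels},\qquad t=\max(n\bar\rho,\,\ell^{-s})\ \text{ at fine levels}.$$
At coarse levels $t\ge t_*$ in both cases. Set
$$\Upsilon=\omega+t,\qquad\kappa=\min(1,t_0/t).$$
Since $t_0\le\omega^C$, we have $\Upsilon^{o(1)}\le\omega^{o(1)}\kappa^{-o(1)}$.

A cell $I$ of the grid of side $1/\omega$ is *admissible* if $I\subset\mathcal X$ and $t=n\bar\rho$ on $I$. Let $\mathcal X^+$ be $\mathcal X$ at coarse levels, and its $K/\omega$-neighborhood at fine levels. We use two facts.

**(F1)** We have $n\rho\le Ct$. The reverse bound $n\rho\ge ct$ holds on admissible cells, and on all of $\mathcal X$ at fine levels. The function $\log t$ is $C\ell$-Lipschitz at coarse levels and $C\omega$-Lipschitz at fine levels.

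**(F2)** Each $y\in\mathcal X^+$ has an admissible cell $I(y)$ within distance $CK/\omega$ on which $t\ge ct(y)$.

For (F1), note that when $\alpha<\infty$ the function $\|u\|^\alpha$ is $C\ell^{1-1/\alpha}$-Lipschitz on $\mathcal X$. For (F2), move $y$ toward the origin by a large multiple of $K/\omega$, stopping if the origin is reached. At a coarse level with $\alpha<\infty$, either $n\bar\rho(y)\ge\sqrt n\gg t_*$ already, or the move multiplies $n\bar\rho\ge\ell^{-s}$ by at least $e^{cK}\gg\ell^st_*$.

**Two conditions on $f$.** For an admissible cell, put
$$\delta_I(z)=\operatorname{avg}_I\langle f(\cdot,z)-f_0\rangle,\qquad\delta_I=E_z\delta_I(z),\qquad n_I=n\omega^{-s}\inf_I\rho .$$
The process $\bar f=E_zf(\cdot,z)$ is Gaussian with covariance $\varsigma^2k_a$, where $\varsigma^2=E_zE_{z'}e^{-a^2|z-z'|^2}$. By Assumptions 1 and 3, $\varsigma^2\le1-c$.

Expand $\bar f$ in an orthonormal basis of $\mathbb H_a$ that begins with a basis of $F_a$. Let $g_a$ be the part lying in $F_a$. Then $\|g_a\|_a^2/\varsigma^2$ is chi-squared with $\dim F_a$ degrees of freedom. For a large constant $B$, consider these conditions at level $\omega$:

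**(C1)** $n_I\delta_I^2\le\Lambda$ for every admissible $I$.

**(C2)** $E_z[M(z)1\{M(z)>\omega^B\}]\le n^{-5}$, $\ \|g_a\|_a\le\omega^B$, and $\sup_{\mathcal X}|\bar f-g_a|\le n^{-5}$.

We claim that
$$\Pi^a(\text{(C1) holds at }\omega)\le e^{-\Lambda(\omega_a)},\qquad
\Pi^a(\text{(C2) fails at }\omega)\le e^{-\Lambda(\omega)}\ \text{ if }\omega\ge\omega_a.\tag{6}$$

For the first bound, take a central cube $\mathcal X_0$ of side $c_0R$ with $c_0$ small. It is covered by admissible cells on which $\rho\ge cn^{-(1-2r')/2}$. Since $t_0\le n^{2r'}$, (C1) gives $\delta_I\le n^{-c}$ on these cells. Now apply Lemma 5.3.

For the second bound, the first part of (C2) follows from Lemma 5.4 and Markov's inequality. The second part follows from the chi-squared tail. For the third, $\bar f-g_a$ has standard deviation at most $n^{-10}$ on $\mathcal X$, and its increments have standard deviation at most $2a|u-u'|$. Dudley's bound and Borell's inequality then give failure probability at most $e^{-n}$.

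**The event $G$.** Let $c_*=1/200$. For each admissible $I$ with $n_I\ge\Lambda$, define
$$\theta_I(u)=c_*\sqrt{\Lambda/n_I}\;\frac{\inf_I\rho}{\rho(u)}\,1_I(u).$$
If $I$ violates (C1), then $n_I\ge\Lambda$ and
$$n\int\theta_I^2\rho\le c_*^2\Lambda,\qquad n\int\theta_I\,E_z\langle f-f_0\rangle\,\rho\ge c_*\Lambda.\tag{7}$$
The first inequality holds for every $\theta_I$.

Put $S=\sqrt{2B\log\Upsilon}$. Let $G$ be the event on which all $U_i\in\mathcal X$, $m_*\ge p_{f_0}e^{-n^r\ell^C}$, and, at every level,
$$|\epsilon_i|\le S(U_i)\ \text{ for all }i,\qquad\tfrac12\sum_i\theta_I(U_i)(\epsilon_i^2-1)\le c_*\Lambda/64\ \text{ for all }I.$$
At a given level, the first of these requirements fails for some $U_i\in\mathcal X$ with probability at most $C|\mathcal X|\omega^{1-B}$. There are at most $C\Lambda$ cells, and $\mathbb Ee^{\theta(\epsilon^2-1)/2}\le1+\theta^2$ for $0\le\theta\le c_*$. So the second fails with probability at most $C\Lambda e^{-c_*\Lambda/100}$. Summing over levels gives $\mathbb P(G)\to1$. The event $G$ does not depend on $\gamma$, $a$ or $f$.

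The main estimate is the following lemma, proved in Section 7.2.

**Lemma 7.1.** Fix $\varepsilon\in(0,1]$. If $f$ satisfies (C1) and (C2) at a level $\omega\in[\omega_a,\bar\omega]$, then
$$\log\mathbb E[1_Gp_f/m_*]\le\tfrac12(1+\varepsilon)^s\|g_a\|_a^2+o(\Lambda).$$
If in addition $\omega>\omega_a$ and (C1) fails at level $\omega/2$, the right side can be reduced by $c\Lambda$.

**Integration over the prior.** Let $\omega(f)$ be the smallest level in $[\omega_a,\bar\omega]$ at which both conditions hold, if there is one. Choose $\varepsilon>0$ and $q>1$ such that $q(1+\varepsilon)^s\varsigma^2\le1-c$. Then
$$\int \exp\{\tfrac q2(1+\varepsilon)^s\|g_a\|_a^2\}\,d\Pi^a\le e^{CN(a)}=e^{o(\Lambda(\omega_a))}.$$

If $\omega(f)=\omega$, one of three cases occurs:

- $\omega=\omega_a$, and (C1) holds there;
- $\omega>\omega_a$, and (C2) fails at $\omega/2$;
- $\omega>\omega_a$, and (C1) fails at $\omega/2$.

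By (6), the first two cases have prior probability at most $e^{-c\Lambda(\omega)}$. In the third, Lemma 7.1 supplies a factor $e^{-c\Lambda(\omega)}$. Hölder's inequality and summation over levels show that the functions which have a level contribute at most $e^{-c\Lambda(\omega_a)}$.

Now suppose $f$ has no level. If (C1) fails at $\bar\omega$, then (2), (7) and the definition of $G$ give, with $\Lambda=\Lambda(\bar\omega)$,
$$\mathbb E[1_Gp_f/p_{f_0}]\le\exp\{c_*\Lambda(1/64+c_*/4-1/5)\}.$$
Otherwise (C1) holds at $\bar\omega$, and either $\omega_a>\bar\omega$ or (C2) fails at $\bar\omega$. By (6), these functions have prior mass at most $e^{-\Lambda(\bar\omega)}$, and each has $\mathbb E[p_f/p_{f_0}]=1$.

Since $\Lambda(\bar\omega)\ge cn^{r'}$, the functions without a level contribute at most $2\exp\{n^r\ell^C-cn^{r'}\}$. The proposition follows from $\Lambda(\omega_a)\ge\ell^{s+1+c}$. ∎

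### 7.2. Proof of Lemma 7.1

We first build a smooth average $g$ of $f$ over $z$. We then move it toward $f_0$ to obtain a reference $h$, and bound $p_f/p_h$ and $p_h/m_*$ separately.

Call $z$ *regular* if $M(z)\le\omega^B$. By (C2), irregular values have probability at most $n^{-5}$. By (C1), (F1) and (F2),
$$\delta_{I(y)}\le C\kappa(y)^{1/2},\qquad y\in\mathcal X^+.\tag{8}$$

**Step 1: From cell averages to point values.** Let $y\in\mathcal X^+$. Let $\Phi$ be entire and real on $\mathbb R^s$, with $|\Phi(y+\zeta)|\le2\omega^Be^{6a^2|\zeta|^2}$. If $|\Phi|\le\lambda$ on at least half of $I(y)$, then for every integer $m\ge1$,
$$\sup_{|\zeta|\le K/\omega}|\Phi(y+\zeta)|\le K^{Cm}(\lambda+\omega^{B-cm}).\tag{9}$$

To prove this, let $P$ be the Taylor polynomial of $\Phi$ at $y$ of degree $m-1$. Cauchy's estimate on circles of radius $1/a$ gives $|\Phi-P|\le C\omega^{B-cm}$ within distance $CK/\omega$ of $y$.

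The Remez inequality [1] states that $\sup_I|P|\le(4s|I|/|E|)^m\sup_E|P|$ for every measurable $E\subset I$. Bernstein's inequality states that $|P(\zeta)|\le(1+2|\zeta|)^m\sup_{[-1,1]}|P|$ for a univariate polynomial of degree at most $m$. Applying the first on $I(y)$, and the second in each coordinate, proves (9).

If $\delta_I(z)<1/4$, then $|f(\cdot,z)-f_0|\le2\delta_I(z)^{1/2}$ on three quarters of $I$. Let $z,z'$ be regular and $I=I(y)$. Apply (9) to $f(\cdot,z)-f_0(y)$ with a large fixed $m$. Apply it also to $f(\cdot,z)-f(\cdot,z')$ with $m=\lceil C\log\Upsilon(y)/\log\omega\rceil$. This gives
$$\langle f(y,z)-f_0(y)\rangle\le K^C\{\delta_I(z)+\omega^{-2\eta}\},\tag{10}$$
$$\langle f(y,z)-f(y,z')\rangle\le\Upsilon(y)^{o(1)}\{\delta_I(z)+\delta_I(z')+1/\Upsilon(y)\}.\tag{11}$$
Both are trivial if one of the $\delta_I$ terms is at least $1/4$.

Next put
$$\mu(y,z)=\sup_{\zeta\in\mathbb C^s}|f(y+\zeta,z)|e^{-\omega^2|\zeta|^2/4}\le M(z).$$
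For regular $z$, the range $|\zeta|>K/\omega$ contributes at most $\omega^Be^{-K^2/8}\le1$ to this supremum. So (9), with fixed $m$ and $\lambda=K$, gives a threshold $T=K^C$ such that
$$\mu(y,z)>T\ \Longrightarrow\ |f(\cdot,z)|>K\text{ on at least half of }I(y)\ \Longrightarrow\ \delta_{I(y)}(z)\ge\tfrac12.\tag{12}$$

**Step 2: A smooth average of $f$.** At a coarse level, set
$$\chi(u,z)=1\{z\text{ regular}\},\qquad g=g_a.$$
At a fine level, call $(y,z)$ *bad* if $y\in\mathcal X^+$, $t(y)\le t_*$, $z$ is regular and $\mu(y,z)>T$. With $\phi_\omega(x)=(\omega/\sqrt\pi)^se^{-\omega^2|x|^2}$, set
$$\chi(u,z)=1\{z\text{ regular}\}\int_{\mathcal X^+}\phi_\omega(u-y)\,1\{(y,z)\text{ not bad}\}\,dy,\qquad g=E_z[\chi f].$$
In both cases $g=E_z[\chi f]+O(n^{-5})$ on $\mathcal X$. Write
$$\varpi=1-E_z\chi,\qquad V=E_z[\chi(f-g)^2],\qquad b=f_0-g.$$
We claim that on $\mathcal X$,
$$\varpi\le C\kappa^{1/2},\qquad\chi f^2\le\Upsilon^{o(1)},\tag{13}$$
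$$V\le\Upsilon^{o(1)}\kappa^{1/2},\qquad|b|\le\omega^{o(1)}(\kappa^{1/4}+\omega^{-\eta}).\tag{14}$$

At coarse levels (13) is immediate, since $\omega^{2B}\le t_*^{o(1)}$. At fine levels,
$$\int_{y\notin\mathcal X^+}\phi_\omega(u-y)\,dy\le e^{-K}\Upsilon(u)^{-2},\qquad u\in\mathcal X.\tag{15}$$
Indeed, $|u-y|\ge K/\omega$ in this integral. If $\alpha<\infty$, then $t(y)\le1$ there, so $t(u)\le e^{C\omega|u-y|}$. If $\alpha=\infty$, then $t=n\le e^K$.

The bound on $\varpi$ follows from (15), (12), (8) and (F1). The definition of $\mu$ and (F1) give
$$\chi f^2\le CT^2+C\omega^{2B}\min(1,t/t_*)\le\Upsilon^{o(1)}.$$
This proves (13).

For (14), let primes denote evaluation at an independent copy $z'$. We have
$$f-E_{z'}[\chi'f']=E_{z'}[\chi'(f-f')]+\varpi f,$$
and (13) gives $\chi\chi'(f-f')^2\le\Upsilon^{o(1)}\langle f-f'\rangle$. Jensen's inequality, (11) and (8) then bound $V$.

Similarly, $b=\varpi f_0-E_z[\chi(f-f_0)]+O(n^{-5})$, and
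$$\chi|f-f_0|\le\langle f-f_0\rangle^{1/2}+\Upsilon^{o(1)}1\{|f-f_0|>1\}.$$
By (10), the last indicator forces $\delta_{I(u)}(z)\ge K^{-C}$ for regular $z$. So (10) and (8) bound $b$, which proves (14).

We also need
$$[g]_{2\omega}^2\le\omega^{o(1)}R^s\ \text{ at fine levels},\qquad[g]_{2\omega}^2\le C\omega^{2B}\ \text{ at coarse levels}.\tag{16}$$
The coarse bound follows from (3) and (C2). At a fine level, (12) and (8) give
$$E_z[\mu(y,z);\ z\text{ regular},\ (y,z)\text{ not bad}]\le T+C\omega^B(t_0/t_*)^{1/2}\le T+1.$$
Hence $g$ is entire, and
$$|g(u+iv)|\le(T+1)e^{5\omega^2|v|^2/4}\int_{\mathcal X^+}\phi_\omega(u-y)e^{\omega^2|u-y|^2/4}dy .$$
Young's convolution inequality completes the proof of (16).

**Step 3: The reference function.** For integers $j\ge0$, put
$$\tau_j=2^j\omega^{5\eta}t_0,\qquad\nu_j=2^{j/(2\beta+s)}\omega,\qquad\psi_j=(1-\omega^{-\eta})\,\phi_{\nu_j}*1\{t\le\tau_j\}.$$
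At a coarse level, $\psi_j\equiv0$ unless $\tau_j\ge t_*$, in which case $\nu_j\ge\ell$. So (F1) gives, at all levels,
$$\psi_j\le C\tau_j/t,\qquad\omega^{-\eta}\le1-\psi_j\le\omega^{-\eta}+Ct/\tau_j.\tag{17}$$
Choose $c_2\in(0,1)$ such that $\psi_j\ge1/2$ on $\mathcal Z_j=\{u\in\mathcal X:t(u)\le c_2\tau_j\}$. Define
$$E_j=n\int_{\mathcal Z_j}b^2\rho,\qquad E^*=\max_{j\ge0}2^{-jr'}E_j .$$

If $E^*\le\omega^{\eta/2}\Lambda$, take $j=0$. Otherwise take a maximizing $j$. Write $\psi=\psi_j$, $\bar\psi=1-\psi$ and $\nu=\nu_j$. The reference function is
$$h=g+\psi(f_\nu-g).$$
We claim that on $G$,
$$\log\frac{p_h}{m_*}+C\omega^\eta n\int\psi e_\nu^2\rho\le\tfrac12(1+\varepsilon)^s\|g_a\|_a^2+2^{jr'}\omega^{-\eta+o(1)}\Lambda.\tag{18}$$

By (17), the second term on the left is at most
$$C\omega^\eta\tau_j\nu^{-2\beta}=C2^{jr}\omega^{s-2\beta+6\eta}\Lambda\le C2^{jr}\omega^{-\eta}\Lambda.$$
For the first term, $|\psi(u+iv)|\le e^{\nu^2|v|^2}$, so $[h]_{3\nu}\le C([g]_{2\omega}+1)$. There are three cases.

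- At a fine level, (5) and (16) give the bound $2^{jr}(1+j)^{s+1}\omega^{o(1)}N(\omega)$.
- At a coarse level with $j>0$, the same bound holds with an extra factor $\omega^{2B}$. Here $\mathcal Z_j\ne\emptyset$, so $2^j\ge t_*\omega^{-C}$, and the extra factor is absorbed by $2^{j(r'-r)}$.
- At a coarse level with $j=0$, we have $\psi\equiv0$ and $h=g_a$, and we use (4).

This proves (18).

Now put $\Delta=f_0-h$ and $x=\Delta(g-h)$. Then
$$\Delta=\bar\psi b+\psi e_\nu,\qquad g-h=\psi(e_\nu-b).$$
At every point of $\mathcal X$,
$$\text{either }\ \bar\psi\le C\omega^{-\eta}\quad\text{or}\quad\kappa\le\omega^{-4\eta},\tag{19}$$
according to whether $t\le\omega^{4\eta}t_0$ or not. With (14), this gives
$$|g|,\ |g-h|\le\omega^{o(1)},\qquad|\Delta|,\ |x|\le\omega^{-\eta+o(1)}.$$

Expand $x=\psi\{-\bar\psi b^2+(\bar\psi-\psi)be_\nu+\psi e_\nu^2\}$ and use $2|be_\nu|\le\bar\psi b^2+e_\nu^2/\bar\psi$. Since $x^2=o(1)|x|$, we obtain
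$$x+2x^2\le-\tfrac14\psi\bar\psi b^2+C\omega^\eta\psi e_\nu^2.\tag{20}$$

**Step 4: One observation.** If $\omega>\omega_a$ and a cell $I$ violates (C1) at level $\omega/2$, let $\theta=\theta_I$ and $\Lambda'=\Lambda(\omega/2)$. Otherwise let $\theta=0$ and $\Lambda'=0$.

We have $\theta\le c_*$ and $\theta\le\{t_0/(n\rho)\}^{1/2}$. Also $n\rho\ge ct^{1-o(1)}$ on $I$, because $t_*(\omega/2)=t_*(\omega)^{1-o(1)}$. Hence $\theta\le\Upsilon^{o(1)}\kappa^{1/2}$.

Set
$$\Theta(u,\epsilon)=1_{\mathcal X}(u)\,1\{|\epsilon|\le S(u)\}\,e^{-\theta(u)(\epsilon^2-1)/2},\qquad w=f-h.$$
Then $1_G\le e^{c_*\Lambda'/64}\prod_i\Theta(U_i,\epsilon_i)$. By (2) and independence,
$$\log\mathbb E[1_Gp_f/p_h]\le\frac{c_*\Lambda'}{64}+n\int_{\mathcal X}(\mathcal I-1)\rho,\qquad
\mathcal I(u)=E_z\big[e^{\Delta w}\,\mathbb E\,\Theta(u,\epsilon+w)\big].\tag{21}$$

Write the quantity in brackets as $e^{x+\theta^2/4}\varphi$. Put $\lambda=\Delta(f-g)=\Delta w-x$ and $\Xi=C(1+|g-h|)e^{3S}$, so that $\Xi\le\Upsilon^{o(1)}$. We claim that
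$$\varphi\le1+\chi(\lambda+\Xi\lambda^2)+(1-\chi)\Xi|\Delta|-\frac\theta8\langle w\rangle-\frac14\,1\{|w|>2S\}.\tag{22}$$

If $|w|>2S$, the Gaussian tail bound gives $\varphi\le e^{2+|w|-w^2/8}\le1/8$. The right side of (22) is at least $5/8-1/(4\Xi)$, so (22) holds.

If $|w|\le2S$, then $|\lambda|\le2S+1$ and $|\lambda|\le|\Delta|(2S+|g-h|)$. By (2),
$$\varphi\le e^\lambda\Big(1-\frac{\theta\langle w\rangle}5\Big)\le e^\lambda-\frac\theta8\langle w\rangle+\min(\lambda^2,|\lambda|).$$
For the second inequality, treat $\lambda\ge-0.4$ and $\lambda<-0.4$ separately. Now average the bounds $e^\lambda\le1+\lambda+\lambda^2e^{|\lambda|}$ and $e^\lambda\le1+|\lambda|e^{|\lambda|}$ with weights $\chi$ and $1-\chi$. This proves (22).

The linear term nearly cancels, because $E_z[\chi(f-g)]=g\varpi+O(n^{-5})$. Moreover, $e^{x+\theta^2/4}$ lies in $[1/2,2]$ and is at most $1+x+2x^2+\theta^2$. Finally, $\langle f-f_0\rangle\le2\langle w\rangle+2\Delta^2$. With $\mathcal V=\Xi V+\theta$, we conclude that
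$$\begin{aligned}\mathcal I-1\le{}&\big\{x+2x^2+2\Delta^2\mathcal V\big\}+\Big\{\theta^2-\frac\theta{32}E_z\langle f-f_0\rangle\Big\}\\&+\Big\{\omega^{-\eta+o(1)}e^{3S}\varpi-\frac18P_z(|w|>2S)\Big\}+O(n^{-4}).\end{aligned}\tag{23}$$
By (14), $\mathcal V\le\omega^{o(1)}\kappa^{1/2-o(1)}$.

**Step 5: Summation.** We integrate the three braces in (23) over $\mathcal X$ against $n\rho$.

*Third brace.* By (15) and (C2), the contribution to $\varpi$ from irregular $z$ and from $y\notin\mathcal X^+$ adds at most $1$ to the integral. What remains comes from bad pairs, which occur only at fine levels.

For a bad pair $(y,z)$ we have $t(y)\le t_*$. So (F1) gives
$$t(u)e^{3S(u)}\le\omega^{o(1)}t(y)e^{C\omega|u-y|}.$$
Integrating over $u$ against $\phi_\omega(u-y)$, the positive part of the brace contributes at most
$$\omega^{-\eta+o(1)}\int t(y)\,P_z\{(y,z)\text{ bad}\}\,dy .$$

On $I(y)$ we have $t\le t_*e^{CK}$, so $S\le C\sqrt K$. Also $|h|\le C$ on $\mathcal X$. By (12), $|w|>2S$ on at least half of $I(y)$. A point $u$ belongs to $I(y)$ only if $|u-y|\le CK/\omega$. Hence (F1) and (F2) give
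$$\int t(y)\,P_z\{(y,z)\text{ bad}\}\,dy\le CK^s\,n\int_{\mathcal X}P_z(|w|>2S)\,\rho .$$
Since $K^s\omega^{-\eta+o(1)}\to0$, the negative part of the brace absorbs this. The third brace contributes at most $1$.

*Second brace.* By (7), this brace and the first term of (21) together contribute at most
$$c_*\Lambda'\Big(\frac1{64}+\frac1{200}-\frac1{32}\Big)\le-\frac{c_*\Lambda'}{100}.$$

*First brace.* By (20), it is at most
$$-\tfrac14\psi\bar\psi b^2+4\bar\psi^2b^2\mathcal V+C\omega^\eta\psi e_\nu^2 .$$
The last term is included in (18). On $\mathcal Z_j$ we have $\psi\ge1/2$, and $\bar\psi\mathcal V=o(1)$ by (19). So the first two terms are at most $-\omega^{-\eta}b^2/16$ there.

For $i>j$, we have $\kappa\le C2^{-i}\omega^{-5\eta}$ on $\mathcal Z_i\setminus\mathcal Z_{i-1}$. Since $r'<1/2$, these sets contribute at most
$$\sum_{i>j}\omega^{-5\eta/2+o(1)}\,2^{-i(1/2-o(1))}E_i\le\omega^{-2\eta}E^* .$$

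Combining these bounds with (18) and (21),
$$\log\mathbb E[1_Gp_f/m_*]\le\tfrac12(1+\varepsilon)^s\|g_a\|_a^2-\frac{c_*\Lambda'}{100}+2+\Big\{2^{jr'}\omega^{-\eta+o(1)}\Lambda+\omega^{-2\eta}E^*-\frac{\omega^{-\eta}E_j}{16}\Big\}.$$
If $E^*\le\omega^{\eta/2}\Lambda$, then $j=0$ and the brace is at most $o(\Lambda)$. Otherwise $E_j=2^{jr'}E^*$, the negative term dominates both positive terms, and the brace is negative. Since $\Lambda(\omega/2)\ge c\Lambda$, both assertions of the lemma follow. ∎

### 7.3. Proof of Theorem 3.2

Decrease $\varepsilon$ so that $\varepsilon<1/8$ and
$$-\tfrac14+\tfrac\varepsilon2+\tfrac\beta s\big(\tfrac12+2\varepsilon\big)<0.$$
This is possible because $\beta<s/2$.

Fix $g\in C_c^\infty(\mathbb R^s)$. Split $[0,1]^s$ into $k^s$ equal cubes, where $k=\lceil n^{(1/2+2\varepsilon)/s}\rceil$. On each cube place a rescaled copy of one smooth bump, with height $n^{-1/4+\varepsilon/2}$ and an independent random sign. Call the sum $h_n$. Then $\|h_n\|_\infty\to0$, and
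$$\|h_n\|_{H^\beta}\le Cn^{-1/4+\varepsilon/2}k^\beta\to0.$$

We first show that, under $f_0=g+h_n$, the posterior probability of $\gamma^*$ tends to zero in probability, jointly in the data and the signs.

Let $\tilde Y=(Y_i-g(U_i))_{i\le n}$ and $L=c\,n^{1/2+\varepsilon}$, with $c\le1/2$ small. With probability tending to one:

- all $U_i\in\mathcal X$, and each cube contains at most $Cn^{1/2-2\varepsilon}$ of them;
- $n+4L\le|\tilde Y|^2\le4n$ and $\max_i|\tilde Y_i|\le C\sqrt\ell$.

Given a design with the first property, $\tilde Y$ is a centered sub-Gaussian vector with variance proxy at most $2$.

**Upper bound for the true model.** Let $\bar a$ range over the numbers $2^in^{\varepsilon/(2s)}$, $i\ge0$. Let $P_{\bar a}$ be the orthogonal projection of $\mathbb R^n$ onto the values at the design of polynomials of degree at most $C\bar a\ell$.

Since $g$ is smooth, truncating its Fourier transform at $\bar a$ and using a Taylor expansion shows that it is within $n^{-2}$ of such a polynomial on $\mathcal X$. For $a\le\bar a$, Lemma 5.1 shows that the Gram matrix $\Sigma$ at scale $a$ satisfies
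$$Y^\top(\mathrm{Id}+\Sigma)^{-1}Y\ge\frac{|Y-P_{\bar a}Y|^2}{1+2n^{-19}}.$$
So the marginal likelihood at scale $a$ is at most $Cp_g\exp(|P_{\bar a}\tilde Y|^2/2)$.

By sub-Gaussianity, with probability tending to one, $|P_{\bar a}\tilde Y|^2\le C(\bar a\ell)^s$ for all $\bar a$. For $i\ge1$, the prior mass of $[\bar a/2,\bar a]$ is at most $\exp(-c\bar a^s\ell^{s+1})$. Summing over $i$ gives
$$m_*\le p_g\exp(Cn^{\varepsilon/2}\ell^s).$$

**Lower bound for overfitted models.** Decompose each spurious column of the design as $\zeta\tilde Y/|\tilde Y|+Z^\perp$, with $Z^\perp$ orthogonal to $\tilde Y$. Call the column *lucky* if
$$\sqrt{2L}\le\zeta\le\sqrt{2L}+1,\qquad|Z^\perp|^2\le n,\qquad\max_i|Z_i^\perp|\le C\sqrt\ell .$$
Given $(U_i,Y_i)_{i\le n}$, the columns are lucky independently, each with probability at least $ce^{-L}/\sqrt L$. Since $L\le\frac12\log d_n$, at least $d_ne^{-L}/n$ columns are lucky with probability tending to one.

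For a lucky column take $f(u,z)=g(u)+\tau z$, with $\tau=\zeta|\tilde Y|/(n+\zeta^2)\le1$. Then
$$\log\frac{p_f}{p_g}\ge\frac{\zeta^2|\tilde Y|^2}{2(n+\zeta^2)}\ge\frac{L(n+4L)}{n+2L}\ge L+\frac{L^2}n .$$

The design points of this model lie in a ball of radius $C\sqrt\ell$. Multiply $f$ by a smooth cutoff at radius $\ell$, and truncate its Fourier transform at $\nu=n^{\varepsilon/(2s+2)}$. The resulting function is within $n^{-2}$ of $f$ at the design points, and its $[\cdot]_\nu$ norm is at most $\ell^C$. The proof of (5), in dimension $s+1$, gives
$$m_\gamma\ge p_f\exp(-n^{\varepsilon/2}\ell^C).$$

Each such model has prior odds at least $n^{-C}/d_n$ against $\gamma^*$. Summing over lucky columns, the posterior odds against $\gamma^*$ are at least
$$n^{-C}\exp\{L^2/n-n^{\varepsilon/2}\ell^C\}\to\infty,$$
because $L^2/n\asymp n^{2\varepsilon}$.

**A fixed function.** Start from a nonzero smooth bump $g_0$ supported away from $[0,1]^s$, and put $n_0=1$. Given $g_{i-1}$, the preceding argument provides $n_i>n_{i-1}$ and a choice of signs such that $g_i=g_{i-1}+h_{n_i}$ has these properties:

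- $\|h_{n_i}\|_{H^\beta}\le2^{-i}$ and $\|h_{n_i}\|_\infty\le2^{-i}/n_{i-1}$;
- under $g_i$, the expected posterior probability of $\gamma^*$ at sample size $n_i$ is at most $1/i$.

The limit $f_0$ is continuous, compactly supported, and belongs to $H^\beta$. It depends on every argument because of $g_0$. Finally, $\|f_0-g_i\|_\infty\le1/n_i$, so the laws of $D_{n_i}$ under $f_0$ and $g_i$ differ by $o(1)$ in total variation. ∎
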